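\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{THM}{Theorem}
\newtheorem{LEM}{Lemma}
\newtheorem{COR}{Corollary}
\newtheorem{OP}{Open Problem}
\theoremstyle{remark}
\newtheorem{REM}{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Co}{\mathcal{C}_o}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vep}{\varepsilon}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\Bin}{Bin}

\title{Chemical distance for the half-orthant model\\ below, at and above the critical point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

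\begin{abstract}
In the half-orthant model every site of $\Z^d$ has arrows to its positive neighbours and, with probability $1-p$, to its negative neighbours as well. Beaton, Holmes and Huang proved a law of large numbers for the chemical distance when $p$ is small enough, and asked whether it holds up to the critical value $p_c(d)$. We prove a shape theorem for every $d\ge2$ and every $p\in[0,1]$, with a shape that is continuous in $p$. Up to closure, the directions with finite time constant form all of $\R^d$ when $p<p_c(d)$, a half-space when $p=p_c(d)$, and a pointed cone when $p>p_c(d)$. It follows that $p_c(d)$ equals Beekenkamp's critical value, so the phase transition is sharp.
\end{abstract}

\section{Introduction and main results}

Fix $d\ge2$ and $p\in[0,1]$, and let $e_1,\dots,e_d$ be the standard basis. Under $\P_p$ the sites of $\Z^d$ are independently declared \emph{half} (probability $p$) or \emph{full} (probability $1-p$). A half site $x$ has arrows to the $d$ sites $x+e_i$, and a full site has arrows to the $2d$ sites $x\pm e_i$. This random directed graph is the \emph{half-orthant model}. A path is \emph{consistent} if each of its steps follows an arrow. The \emph{chemical distance} $T_{x,y}\in[0,\infty]$ is the least length of a consistent path from $x$ to $y$. We write $o$ for the origin, $T_x=T_{o,x}$, and
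\[
W_n=\{x:T_x\le n\},\qquad \Co=\{x:T_x<\infty\}.
\]
Holmes and Salisbury \cite{DRE,Phase} showed that there is a critical value $p_c=p_c(d)\in(0,1)$ such that, almost surely, $\Co=\Z^d$ when $p<p_c$ and $\Co\neq\Z^d$ when $p>p_c$.

The closest earlier result is due to Beaton, Holmes and Huang \cite[Theorem 1]{BHH}. They proved that $n^{-1}T_{nv}$ has a finite limit, almost surely and in $L^1$, for each $v\in\Z^d$, provided that
\begin{equation}\label{oldrange}
p<\max\{p_c(2),\,1-p_*(d)\},
\end{equation}
where $p_*(d)$ is the threshold for site percolation on $\Z^d$. A later version \cite{BH} adds a shape theorem under the same hypothesis. Open Problems 1 and 3 of \cite{BHH} ask for the whole range $p<p_c(d)$, and for a limit theorem in suitable directions when $p$ is larger.

Above $p_c$, earlier work concerns the set $\Co$ rather than distances in it. Holmes and Salisbury \cite{Shape} proved that $n^{-1}\Co$ converges to a cone when $p$ is close to $1$. Beekenkamp \cite{Beek} extended this to all $p$ above a second critical value $p_c'(d)\ge p_c(d)$, whose definition is recalled in Section \ref{sec:consequences}. The two values were conjectured to be equal, and this was known for $d=2$ (see \cite[Open Problem 2]{Beek} and \cite{Terr}). Related directional phase transitions, on oriented graphs with independent edges, are studied by Garet and Marchand \cite{GM}.

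Let $x^{[i]}$ be the $i$-th coordinate of $x$, let $[x]$ be its coordinatewise integer part, and let $\one=e_1+\dots+e_d$. We write $|x|$ for the $\ell_1$ norm and $B(r)=\{x\in\R^d:|x|\le r\}$. All distances, including the Hausdorff distance $d_H$, refer to this norm. Constants $c,C\in(0,\infty)$ may depend on $d$, $p$ and any other parameters that have been fixed.

Our first theorem has no hypothesis on $p$.

\begin{THM}\label{thm:shape}
Let $d\ge2$ and $p\in[0,1]$. There is a deterministic, convex, positively homogeneous and lower semicontinuous function $\zeta_p:\R^d\to[0,\infty]$, with $\zeta_p(v)\ge|v|$, such that the following hold for
\[
\A_p=\{v:\zeta_p(v)\le1\}\qquad\text{and}\qquad K_p=\overline{\{v:\zeta_p(v)<\infty\}}.
\]
\begin{itemize}
\item[(a)] For each $\vep>0$ there are $c,C$ such that $\P_p\big(d_H(n^{-1}W_n,\A_p)>\vep\big)\le Ce^{-cn}$ for all $n\ge1$.
\item[(b)] For each $v\in\R^d\setminus\partial K_p$,
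\[
\lim_{n\to\infty}n^{-1}T_{[nv]}=\zeta_p(v)\quad\text{almost surely.}
\]
\item[(c)] The map $p\mapsto\A_p$ is continuous on $[0,1]$ with respect to $d_H$.
\end{itemize}
\end{THM}

By convexity, $\zeta_p$ is finite in the interior of $K_p$. The second theorem describes $K_p$ in each phase.

\begin{THM}\label{thm:phases}
Let $d\ge2$.
\begin{itemize}
\item[(a)] If $p<p_c$ then $K_p=\R^d$, and the convergence in Theorem \ref{thm:shape}(b) holds for every $v\in\R^d$, almost surely and in $L^r$ for all $r<\infty$. Moreover
\begin{equation}\label{speed}
\zeta_p(v)\le\frac{16\,|v|}{p_c-p},
\end{equation}
and there are $c,C$ such that
\begin{equation}\label{tail}
\P_p(T_x>t)\le Ce^{-ct^{d-1}}\qquad\text{for all $x\in\Z^d$ and $t\ge C|x|$.}
\end{equation}
\item[(b)] If $p=p_c$ then $K_p=\{v:v\cdot\one\ge0\}$.
\item[(c)] If $p>p_c$ then $K_p\subset\{v:v\cdot\one\ge\eta|v|\}$ for some $\eta>0$. There is a constant $C$ such that for each $\vep>0$, almost surely, all but finitely many $x\in\Co$ satisfy
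\[
\dist(x,K_p)\le\vep|x|\qquad\text{and}\qquad T_x\le C|x|.
\]
In particular, if $v\notin K_p$ then almost surely $T_{[nv]}=\infty$ for all large $n$.
\end{itemize}
\end{THM}

Thus the conclusion of \cite[Theorem 1]{BHH} holds if and only if $p<p_c(d)$. We also obtain the conjectured sharpness.

\begin{COR}\label{cor:sharp}
For every $d\ge2$ we have $p_c'(d)=p_c(d)$. Hence the shape theorem for $\Co$ in \cite[Theorem 1]{Shape} holds for all $p>p_c(d)$.
\end{COR}

\begin{REM}
The exponent $d-1$ in \eqref{tail} is optimal when $p>0$. If all sites $x\in B(t)$ with $x\cdot\one=0$ are half sites, then $T_{-e_1}>t$. This has probability at least $p^{(2t+1)^{d-1}}$.
\end{REM}

\begin{REM}\label{rem:blowup}
Since $-e_1/\zeta_p(-e_1)\in\A_p$ for $p<p_c$, Theorems \ref{thm:shape}(c) and \ref{thm:phases}(b) show that $\zeta_p(-e_1)\to\infty$ as $p\uparrow p_c$.
\end{REM}

In \cite{BHH}, the role of \eqref{oldrange} is to provide the integrability needed for the subadditive ergodic theorem. We do not use that theorem. We define $\zeta_p$ through the connections whose probability tends to one, and prove a zero--one law (Lemma \ref{lem:01}) which says that connections of non-vanishing probability do no better. This gives Theorem \ref{thm:shape}. Symmetry then leaves three possibilities for $K_p$, and a sprinkling inequality (Lemma \ref{lem:sprinkle}) shows that the half-space can occur for only one $p$.

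These two lemmas are the main new steps. The second builds on an idea of Durrett \cite{Dur80,Dur84}, who compared a configuration with its translate to prove strict monotonicity of edge speeds in one spatial dimension. Lemma \ref{lem:block} is a block argument in the spirit of \cite{Dur84}, and Lemma \ref{lem:coarse} follows Kesten's method \cite{Kes} for lower deviations in first passage percolation. The only percolation result used in proving the two theorems is the BK inequality \cite{BK}: under a product measure, the probability that finitely many increasing events, each depending on finitely many sites, occur on disjoint sets of sites is at most the product of their probabilities.

Section \ref{sec:open} lists what remains open. Theorem \ref{thm:shape} is proved in Section \ref{sec:shape}, and Theorem \ref{thm:phases} and Corollary \ref{cor:sharp} are proved in Section \ref{sec:phases}.

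\section{Open problems}\label{sec:open}

When $p\ge p_c$, Theorem \ref{thm:shape}(b) omits the directions in $\partial K_p$. For these our proof gives only $\liminf n^{-1}T_{[nv]}\ge\zeta_p(v)$.

\begin{OP}
For $p\in[p_c,1)$ and $v\in\partial K_p\setminus\{o\}$, describe the behaviour of $T_{[nv]}$.
\end{OP}

At $p_c$ we prove that $n^{-1}T_{[nv]}\to\infty$ when $v\cdot\one<0$, but we do not decide whether these distances are finite.

\begin{OP}
Is $\Co=\Z^d$ almost surely at $p=p_c(d)$ when $d\ge3$?
\end{OP}

The bound \eqref{speed} need not give the true rate of divergence in Remark \ref{rem:blowup}.

\begin{OP}
Find the order of $\zeta_p(-e_1)$ as $p\uparrow p_c$.
\end{OP}

\section{Proof of Theorem \ref{thm:shape}}\label{sec:shape}

Write $x\le y$ for the coordinatewise order. Positive steps are always available, so
\begin{equation}\label{basic}
T_{x,z}\le T_{x,y}+T_{y,z},\qquad T_{x,y}\ge|y-x|,\qquad T_{x,y}=|y-x|\ \text{ if }x\le y.
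\end{equation}

\subsection{Definition of the shape}

We record a displacement and a time together as $z=(v,t)\in\R^{d+1}$, and write $\bar z=v$. Let $\LL=\Z^d\times\R$, and for $z=(x,t)\in\LL$ let $F(z)=\{T_x\le t\}$. Put
\[
\Gamma_+=\{(v,t):v\ge o,\ t\ge|v|\},\qquad \uu=(\one,2d)\in\inte\Gamma_+.
\]
By \eqref{basic} and translation invariance, for $z,z'\in\LL$,
\begin{gather}
F(z)\subset F(z')\quad\text{if }z'-z\in\Gamma_+,\label{mono}\\
\P_p(F(z+z')^c)\le\P_p(F(z)^c)+\P_p(F(z')^c).\label{add}
\end{gather}
Define
\[
\Gamma_p=\big\{z\in\R^{d+1}:\text{ there is }(z_n)_{n\ge1}\subset\LL\text{ with }z_n/n\to z\text{ and }\P_p(F(z_n))\to1\big\}.
\]
This set is closed under addition by \eqref{add}, under multiplication by $s>0$ (use $z_{\lceil sn\rceil}$), and under limits (use a diagonal sequence). So it is a closed convex cone, and
\[
\Gamma_+\subset\Gamma_p\subset\{(v,t):t\ge|v|\}.
\]
It is invariant under permutations of the $d$ spatial coordinates, and it is non-increasing in $p$ by the usual coupling. Set
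\[
\zeta_p(v)=\inf\{t:(v,t)\in\Gamma_p\},\qquad\inf\varnothing=\infty.
\]
The epigraph of $\zeta_p$ is $\Gamma_p$, so $\zeta_p$ is convex, positively homogeneous, lower semicontinuous and at least $|v|$. The set $\A_p\subset B(1)$ is compact and convex, contains $o$, and has non-empty interior. The closed convex cone $K_p$ is the closure of $\{\bar z:z\in\Gamma_p\}$. A convex function is continuous in the interior of its domain, so
\begin{equation}\label{interior}
(v,t)\in\inte\Gamma_p\qquad\text{whenever $v\in\inte K_p$ and $t>\zeta_p(v)$.}
\end{equation}

\subsection{A block argument}

For $y\in\Z^d$, $z=(x,t)\in\LL$ and $r>0$, let $F_y^r(z)$ be the event that there is a consistent path from $y$ to $y+x$, of length at most $t$, contained in $y+B(r)$. This event depends only on the sites in $y+B(r)$. If $r\ge t$ then $F_o^r(z)=F(z)$.

\begin{LEM}\label{lem:block}
Given $R\ge1$ and $\beta\in(0,1)$, there are $\delta=\delta(R,\beta)>0$ and $c=c(d,R,\beta)>0$ with the following property. Suppose that $p\in[0,1]$, $z=(x,t)\in\LL$, $N=|x|>0$, and $\P_p(F_o^{RN}(z))\ge1-\delta$. Then
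\[
\P_p\big(F(mz+3\floor{\beta m}N\uu)\big)\ge1-e^{-cm^{d-1}}\qquad\text{for all integers }m\ge1.
\]
In particular $z+3\beta N\uu\in\Gamma_p$.
\end{LEM}

\begin{proof}
Let $L=\lceil7R\rceil$, $\delta=4^{-L/\beta}$ and $k=\floor{\beta m}$. Choose $i$ maximising $|x^{[i]}|$ and choose $j\ne i$, so that $|x^{[j]}|\le N/2$. For $a,b\ge0$,
\begin{equation}\label{spread}
\begin{split}
|ax+bNe_j|&\ge a\big(N-|x^{[j]}|\big)+\big(bN-a|x^{[j]}|\big)^+\\
&\ge N\max\{a/2,b\}\ge(a+b)N/3.
\end{split}
\end{equation}

Given $Y_0=y$, define a walk as follows. If $F_{Y_n}^{RN}(z)$ occurs, put $Y_{n+1}=Y_n+x$. Otherwise call $n$ a \emph{failure} and put $Y_{n+1}=Y_n+Ne_j$. Fix $S\subset\{0,\dots,m-1\}$. On the event that the set of failures before time $m$ is $S$, the points $Y_0,\dots,Y_m$ are deterministic. At least $|S|/L$ elements of $S$ lie in one residue class modulo $L$, and by \eqref{spread} the corresponding balls $Y_n+B(RN)$ are disjoint. So this event has probability at most $\delta^{|S|/L}$. The probability of more than $k$ failures before time $m$ is therefore at most $2^m\delta^{\beta m/L}=2^{-m}$.

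Run this walk from every $y$ such that $y^{[i]}=y^{[j]}=0$ and all other coordinates of $y$ lie in $LN\Z\cap[0,kN]$. There are at least $(\beta m/L)^{d-2}$ such points. If two of them, $y$ and $y'$, differ in coordinate $l$, then for all real $a,b$,
\[
|y-y'+ax+be_j|\ge|ax^{[i]}|+LN-|ax^{[l]}|\ge LN>2RN.
\]
Hence the walks are functions of disjoint sets of sites, and are independent. Except with probability at most $2^{-m(\beta m/L)^{d-2}}$, one of them has $b\le k$ failures before time $m$. For that walk,
\[
Y_m=y+mx+b(Ne_j-x)\qquad\text{and}\qquad T_{Y_m}\le|y|+mt+kN.
\]
The vector $mx+3kN\one-Y_m$ has non-negative coordinates, with sum at most $3dkN-|y|$. By \eqref{basic}, $T_{mx+3kN\one}\le mt+(3d+1)kN\le mt+6dkN$, as required.
\end{proof}

\begin{LEM}\label{lem:inside}
Let $z\in\inte\Gamma_p$, and let $z_n\in\LL$ satisfy $z_n/n\to z$. There are $c>0$ and a neighbourhood $I$ of $p$ in $[0,1]$ such that
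\[
\P_{p'}(F(z_n))\ge1-e^{-cn^{d-1}}\qquad\text{for all $p'\in I$ and all large $n$.}
\]
In particular $z\in\Gamma_{p'}$ for all $p'\in I$.
\end{LEM}

\begin{proof}
Subtracting a small multiple of $\uu$ from $z$, we find $w=(\bar w,s)\in\Gamma_p$ with $\bar w\ne o$ and $z-w\in\inte\Gamma_+$. Choose $\beta\in(0,1)$ with $z-w-3\beta|\bar w|\uu\in\inte\Gamma_+$, and choose $R>s/|\bar w|$. Take $w_k\in\LL$ with $w_k/k\to w$ and $\P_p(F(w_k))\to1$. Fix $k$ so large that, with $N=|\bar w_k|>0$,
\[
\P_p\big(F_o^{RN}(w_k)\big)>1-\delta(R,\beta)\qquad\text{and}\qquad z-k^{-1}(w_k+3\beta N\uu)\in\inte\Gamma_+.
\]
The probability here is a polynomial in $p$, so the inequality persists on a neighbourhood $I$ of $p$. With $m=\floor{n/k}$ we have $z_n-(mw_k+3\floor{\beta m}N\uu)\in\Gamma_+$ for all large $n$. Now apply Lemma \ref{lem:block} at $p'$, and then \eqref{mono}.
\end{proof}

\subsection{A zero--one law}

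We next show that a connection whose probability is bounded below, even just along a subsequence of scales, is already accounted for by $\Gamma_p$. The idea is to attempt it many times, separating the attempts by connections that almost always succeed.

\begin{LEM}\label{lem:01}
Let $n_k\to\infty$ be integers, and let $z_k=(x_k,t_k)\in\LL$ satisfy $x_k/n_k\to v$. Suppose that for some $R\ge1$ and $\rho>0$,
\[
\P_p\big(F_o^{Rn_k}(z_k)\big)\ge\rho\qquad\text{for all }k.
\]
Then \emph{(i)} $v\in K_p$, and \emph{(ii)} if also $t_k/n_k\to t<\infty$, then $(v,t)\in\Gamma_p$.
\end{LEM}

\begin{proof}
Let $w=(\bar w,s)\in\Gamma_p$ satisfy $|\bar w|>|v|+2R$. We first prove that
\begin{equation}\label{improve}
\bar w+\tfrac\rho2v\in K_p,\qquad\text{and, in case (ii),}\qquad w+\tfrac\rho2(v,t)\in\Gamma_p.
\end{equation}
Take $w_k=(\bar w_k,s_k)\in\LL$ with $w_k/n_k\to w$ and $\P_p(F(w_k))\to1$. We consider only $k$ so large that $|\bar w_k|-|x_k|>2Rn_k$ and $s_k\le(s+1)n_k$.

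Fix an integer $M\ge1$ and let $J=\floor{\rho M/2}$. Starting from $o$, perform $M$ rounds. In a round that starts at $y$, test whether $F_y^{Rn_k}(z_k)$ occurs. If it does, and this is one of the first $J$ successful tests, move by $x_k$. Then, in every case, move by $\bar w_k$.

Whatever the outcomes, any two rounds start more than $2Rn_k$ apart, so each test examines sites that no earlier test has examined. The number of successes is thus binomial, with $M$ trials and success probability at least $\rho$. By Chebyshev's inequality it is at least $J$, except with probability at most $1/(\rho^2M)$. Each move by $\bar w_k$ starts from one of the points $a\bar w_k+bx_k$ with $a,b\in\{0,\dots,M\}$. So all these moves can be made along consistent paths of length at most $s_k$, except with probability at most $(M+1)^2\P_p(F(w_k)^c)$.

Put $Z=Mw_k+Jz_k$ and $R'=R+s+1$. Outside the two exceptional events we have built a consistent path to $\bar Z$, of length at most $Ms_k+Jt_k$, inside $B(R'Mn_k)$. Also $Mn_k\le|\bar Z|\le R'Mn_k$. Hence
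\[
\liminf_{k\to\infty}\P_p\big(F_o^{R'|\bar Z|}(Z)\big)\ge1-\frac1{\rho^2M}.
\]
The constant $R'$ does not depend on $M$. Given $\beta\in(0,1)$, Lemma \ref{lem:block} therefore applies once $M$ is large and then $k$ is large. It gives $Z+3\beta|\bar Z|\uu\in\Gamma_p$, and so
\[
\frac{w_k}{n_k}+\frac JM\,\frac{z_k}{n_k}+3\beta R'\uu\in\Gamma_p.
\]
Let $k\to\infty$, then $M\to\infty$, then $\beta\to0$. Doing this for the spatial part gives the first claim in \eqref{improve}, and doing it for the whole vector gives the second. By taking closures, the first claim extends to every $\bar w\in K_p$ with $|\bar w|>|v|+2R$.

The lemma is trivial if $v=o$, so assume $v\ne o$. As $d\ge2$, we can choose $u\in\inte\Gamma_+$ with $\bar u$ not a multiple of $v$. In case (ii), suppose that $z=(v,t)\notin\Gamma_p$. Then
\[
\lambda=\min\{a\ge0:z+au\in\Gamma_p\}
\]
is finite and positive. Since $v+\lambda\bar u\ne o$, we may apply \eqref{improve} to $w=L(z+\lambda u)$ for large $L$. Dividing the result by $L+\rho/2$ gives
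\[
z+\frac{L}{L+\rho/2}\,\lambda u\in\Gamma_p,
\]
which contradicts the definition of $\lambda$. This proves (ii). The same argument, with $v,\bar u,K_p$ in place of $z,u,\Gamma_p$, proves (i).
\end{proof}

\subsection{Coarse graining}

Fix $p$ and $\vep\in(0,1)$. An \emph{$N$-piece} is a self-avoiding path, possibly of length $0$, that stays within distance $N$ of its starting point. An $N$-piece with displacement $\Delta$ is \emph{bad} if either
\begin{itemize}
\item[(B1)] $\dist(\Delta,K_p)>\vep N$, or
\item[(B2)] its length is at most $N$ and $\dist(\Delta,N\A_p)>\vep N$.
\end{itemize}
Let $G_m$ be the event that some consistent self-avoiding path from $o$ is a concatenation of $m$ $N$-pieces, at least $\vep m$ of which are bad. These definitions refer to $K_p$ and $\A_p$ even when the environment has law $\P_{p'}$.

\begin{LEM}\label{lem:coarse}
There are an integer $N\ge1$ and a neighbourhood $I$ of $p$ in $[0,1]$ such that $\P_{p'}(G_m)\le2^{-m}$ for all $p'\in I$ and $m\ge1$.
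\end{LEM}

\begin{proof}
Let $Q_N$ be the event that some consistent bad $N$-piece starts in $[0,N)^d$. We claim that $\P_p(Q_N)\to0$.

Let $\gamma=\vep/(5d)$ and $h=\lceil\gamma N\rceil$. Given such a piece, round its starting point down and its endpoint up to $h\Z^d$, and extend it at both ends by positive steps. This changes its length and its displacement by at most $2dh$. For large $N$ the extended path stays within distance $2N$ of its start. The number of possible pairs of rounded endpoints is bounded in $N$. So if the claim fails, then along a subsequence there are $\rho>0$ and $(x_N,t_N)\in\LL$ with $\P_p(F_o^{2N}(x_N,t_N))\ge\rho$ and $x_N/N\to v$, such that one of the following holds:
\begin{itemize}
\item $\dist(v,K_p)\ge3d\gamma$;
\item $\dist(v,\A_p)\ge3d\gamma$ and $t_N=N+2dh$.
\end{itemize}
The first contradicts Lemma \ref{lem:01}(i). In the second, Lemma \ref{lem:01}(ii) gives $v\in(1+2d\gamma)\A_p\subset\A_p+B(2d\gamma)$, which is again a contradiction.

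Fix $N$ with $\P_p(Q_N)<\kappa:=(4\cdot3^d)^{-1/\vep}$. The event $Q_N$ depends on finitely many sites, so $\P_{p'}(Q_N)<\kappa$ for all $p'$ in a neighbourhood $I$ of $p$.

Tile space by the translates of $[0,N)^d$ by $N\Z^d$. For a path as in $G_m$, there are at most $3^{dm}$ choices for the sequence of tiles in which the pieces start, and at most $2^m$ choices for the set of indices of bad pieces. Each bad piece makes a translate of $Q_N$ occur. This event is increasing in the set of full sites, and is witnessed by the sites from which the piece takes a negative step. Different pieces have disjoint witnesses, because the whole path is self-avoiding. The BK inequality gives $\P_{p'}(G_m)\le(2\cdot3^d)^m\kappa^{\vep m}=2^{-m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shape}]
Fix $\vep\in(0,1)$, take $N$ and $I$ from Lemma \ref{lem:coarse}, and let $m=\lceil n/N\rceil$. A shortest path to any $x\in W_n$ is self-avoiding and can be cut into $m$ pieces of length at most $N$. If $G_m$ fails, then fewer than $\vep m$ of these are bad. Since $\A_p$ is convex and contains $o$, it follows that $x\in mN\A_p+B(2\vep mN)$. So for large $n$,
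\begin{equation}\label{outer}
\P_{p'}\big(n^{-1}W_n\not\subset\A_p+B(3\vep)\big)\le2^{-n/N}\qquad\text{for all }p'\in I.
\end{equation}
Next choose a finite set $V\subset\inte\A_p$ with $\A_p\subset V+B(\vep)$. For $v\in V$ we have $(v,1)\in\inte\Gamma_p$. By Lemma \ref{lem:inside}, $[nv]\in W_n$ for all $v\in V$, except with probability at most $Ce^{-cn}$. Together with \eqref{outer} for $p'=p$, this proves (a).

If $0<t<\zeta_p(v)$ then $v/t\notin\A_p$. By (a) and the Borel--Cantelli lemma, almost surely $T_{[nv]}>nt$ for all large $n$. Thus $\liminf n^{-1}T_{[nv]}\ge\zeta_p(v)$ for every $v$, which proves (b) when $v\notin K_p$. When $v\in\inte K_p$, the matching upper bound follows from \eqref{interior}, Lemma \ref{lem:inside} and the Borel--Cantelli lemma.

Finally, let $p'$ be close to $p$. Lemma \ref{lem:inside} gives $V\subset\A_{p'}$, so $\A_p\subset\A_{p'}+B(\vep)$. Part (a) at $p'$ and \eqref{outer} give $\A_{p'}\subset\A_p+B(3\vep)$. This proves (c).
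\end{proof}

\section{Features of the shape in the three phases}\label{sec:phases}

\subsection{A sprinkling inequality}

Define the \emph{cost} of a path to be the number of its steps other than $+e_1$, and let $\tau_x$ be the least cost of a consistent path from $o$ to $x$. On any path from $o$ to $x$, the number of steps $+e_1$ is $x^{[1]}$ plus the number of steps $-e_1$. Hence
\begin{equation}\label{cost}
|x^{[2]}|\le\tau_x\le T_x\le2\tau_x+x^{[1]}.
\end{equation}
The next lemma says that when $p$ is lowered, each unit of cost gives a fresh chance to shift the rest of the path by $-e_1$.

\begin{LEM}\label{lem:sprinkle}
Let $0\le p'<p\le1$ and $\alpha=1-p'/p$. For all $y\in\Z^d$, $t\ge0$ and integers $m,k\ge0$,
\[
\P_{p'}\big(\tau_{y-ke_1}\le t+k\ \text{ or }\ \tau_y<m\big)\ \ge\ \P_p(\tau_y\le t)\;\P\big(\Bin(m,\alpha)\ge k\big).
\]
\end{LEM}

\begin{proof}
Let the environment $\omega$ have law $\P_p$, and independently mark each site with probability $\alpha$. Making all marked sites full gives an environment $\omega'$ with law $\P_{p'}$. For $j\ge0$ put
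\[
D_j=\{x:\tau_x(\omega')<j\},\qquad A_j=D_{j+1}\setminus D_j,
\]
and let $\omega^j$ agree with $\omega'$ on $D_j$ and with $\omega$ elsewhere. Then $\omega^0=\omega$, the set of arrows of $\omega^j$ increases with $j$, and all these arrows belong to $\omega'$. We use three facts.
\begin{itemize}
\item[(1)] If $x\notin D_j$ then $x-e_1\notin D_j$. This holds because steps $+e_1$ are always available and cost nothing.
\item[(2)] Every arrow of $\omega'$ from $D_j$ to its complement ends in $A_j$, and $\tau_a(\omega^j)=j$ for $a\in A_j$. For the latter, note that a cheapest $\omega'$-consistent path to $a$ takes all its costly steps from sites of $D_j$.
\item[(3)] Let $\F_j$ be generated by $D_0,\dots,D_j$ and by the $\omega$-states and marks of the sites in $D_j$. Then $A_j$ is $\F_j$-measurable, and given $\F_j$ the states and marks outside $D_j$ have their original product law.
\end{itemize}
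To check (3), note that $D_0=\varnothing$ and $D_1=\{ne_1:n\ge0\}$. For $j\ge1$, the set $D_{j+1}$ consists of the sites reached from $D_j$ by at most one arrow of $\omega'$ followed by any number of steps $+e_1$. So $D_{j+1}$ is determined by $D_j$ and the restriction of $\omega'$ to $D_j$. Each $D_j$ is a finite union of half-lines, so it takes only countably many values, and (3) follows by induction.

Define
\[
E^j_k=\{\tau_{y-ke_1}(\omega^j)\le t+k\}\cup\{y\in D_j\}.
\]
These events increase with $j$. We claim that for all $j,k\ge0$,
\begin{equation}\label{recursion}
\P(E^{j+1}_{k+1}\mid\F_j)\ge(1-\alpha)\,\P(E^j_{k+1}\mid\F_j)+\alpha\,\P(E^j_k\mid\F_j).
\end{equation}
If $y\in D_j$ then all three events occur. So assume $y\notin D_j$, in which case $y-ke_1\notin D_j$ by (1). Let $U=\Z^d\setminus D_j$. Let $H$ and $H'$ be the events that there is an $\omega$-consistent path of cost at most $t+k-j$ of the following kind:
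\begin{align*}
H&:\ \text{from $A_j$ to $y-ke_1$, contained in $U$;}\\
H'&:\ \text{from $A_j-e_1$ to $y-(k+1)e_1$, contained in $U-e_1$.}
\end{align*}
Given a path realising $E^j_k$, keep only the part after its last visit to $D_j$ (the whole path if $j=0$). By (2), this part starts in $A_j$ and the discarded part costs at least $j$. So $E^j_k$ implies $H$. By (1) we have $U-e_1\subset U$, so both $H$ and $H'$ are decided by the states of sites outside $D_j$. Hence (3) and translation invariance give
\begin{equation}\label{translate}
\P(H'\mid\F_j)=\P(H\mid\F_j)\ge\P(E^j_k\mid\F_j).
\end{equation}

Now reveal all of $\omega$, but none of the marks outside $D_j$. This decides both $H'$ and $E^j_{k+1}$. On $H'$, let $a$ be the first site of $A_j$, in a fixed enumeration of $\Z^d$, such that a path realising $H'$ starts at $a-e_1$. With conditional probability $\alpha$ the site $a$ is marked, and is then full in $\omega^{j+1}$. In that case we can travel in $\omega^{j+1}$ from $o$ to $a$, step to $a-e_1$, and continue to $y-(k+1)e_1$. The total cost is at most $j+1+(t+k-j)$, so $E^{j+1}_{k+1}$ occurs. Therefore
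\begin{align*}
\P(E^{j+1}_{k+1}\mid\F_j)&\ge\P(E^j_{k+1}\mid\F_j)+\alpha\,\P(H'\setminus E^j_{k+1}\mid\F_j)\\
&\ge(1-\alpha)\,\P(E^j_{k+1}\mid\F_j)+\alpha\,\P(H'\mid\F_j).
\end{align*}
With \eqref{translate}, this proves \eqref{recursion}.

Take expectations in \eqref{recursion}, and note that $\P(E^j_0)\ge\P(E^0_0)=\P_p(\tau_y\le t)$. Induction on $j$ gives
\[
\P(E^j_k)\ge\P_p(\tau_y\le t)\,\P(\Bin(j,\alpha)\ge k)\qquad\text{for all }k\ge0.
\]
On $E^m_k$ we have $\tau_{y-ke_1}(\omega')\le t+k$ or $\tau_y(\omega')<m$, and the lemma follows.
\end{proof}

\subsection{The three types of cone}

\begin{LEM}\label{lem:types}
Each $p\in[0,1]$ is of exactly one of the following types:
\begin{itemize}
\item[\emph{I.}] $K_p=\R^d$;
\item[\emph{II.}] $K_p=\{v:v\cdot\one\ge0\}$;
\item[\emph{III.}] $K_p\subset\{v:v\cdot\one\ge\eta|v|\}$ for some $\eta\in(0,1]$.
\end{itemize}
\end{LEM}

\begin{proof}
The closed convex cone $K_p$ contains the positive orthant and is invariant under permutations of coordinates. Suppose it contains some $v$ with $v\cdot\one<0$. Summing the $d!$ permuted copies of $v$ shows that $-\one\in K_p$, so $K_p=\R^d$.

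Otherwise $K_p\subset\{v:v\cdot\one\ge0\}$. Suppose it contains some $v\neq o$ with $v\cdot\one=0$. The permuted copies of $v$ sum to $o$, so $K_p$ contains their linear span. Subtracting from $v$ a copy with two unequal coordinates exchanged, and permuting, we see that this span contains every $e_i-e_j$. So $p$ is of type II. If there is no such $v$, then $p$ is of type III by compactness of $\{v\in K_p:|v|=1\}$.
\end{proof}

\begin{LEM}\label{lem:I}
The set of $p$ of type \emph{I} is open in $[0,1]$. For such $p$ the bound \eqref{tail} holds, and in particular $\Co=\Z^d$ almost surely.
\end{LEM}

\begin{proof}
By \eqref{interior}, $(-\one,s)\in\inte\Gamma_p$ for some $s$. Lemma \ref{lem:inside} shows that $-\one\in K_{p'}$ for all $p'$ near $p$, so these $p'$ are of type I. It also gives $\P_p(T_{-n\one}>sn)\le Ce^{-cn^{d-1}}$ for all $n\ge0$. If $|x|\le n$ then $T_x\le T_{-n\one}+(d+1)n$ by \eqref{basic}. Taking $n=\floor{t/(s+d+1)}$ proves \eqref{tail}.
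\end{proof}

\begin{LEM}\label{lem:III}
The set of $p$ of type \emph{III} is open in $[0,1]$. For such $p$ the conclusions of Theorem \ref{thm:phases}(c) hold, and in particular $\Co\ne\Z^d$ almost surely.
\end{LEM}

\begin{proof}
Take $\eta$ as in Lemma \ref{lem:types}, let $0<\vep\le\eta/10$, and take $N$ and $I$ from Lemma \ref{lem:coarse}. We work under $\P_{p'}$ with $p'\in I$. Almost surely only finitely many $G_m$ occur.

Given $x\in\Co$, cut a shortest path to $x$ each time it first reaches distance $N$ from the previous cut point. This produces $m$ complete $N$-pieces, whose displacements have norm $N$, and one remaining piece. Since $|x|\le(m+1)N$, for all but finitely many $x$ we have that $m\ge1/\vep$ and $G_m$ fails. Consider such an $x$.

The displacement $\Delta$ of a complete piece that is not bad lies within $\vep N$ of $K_p$, so
\[
\Delta\cdot\one\ge\eta(1-\vep)N-\vep N\ge(\eta-2\vep)N.
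\]
The displacements of the bad pieces and the remaining piece have total norm at most $\vep mN+N\le2\vep mN$. Hence
\[
x\cdot\one\ge\big((1-\vep)(\eta-2\vep)-2\vep\big)mN\ge\eta mN/2,\qquad\dist(x,K_p)\le3\vep mN.
\]
In particular $\eta mN/2\le|x|\le2mN$. Each piece is self-avoiding, so has at most $(2N+1)^d$ steps. We conclude that
\begin{equation}\label{pinned}
x\cdot\one\ge\frac\eta4|x|,\qquad\dist(x,K_p)\le\frac{6\vep}\eta|x|,\qquad T_x\le\frac{4(2N+1)^d}{\eta N}|x|.
\end{equation}
The first inequality and Theorem \ref{thm:shape}(a) show that $\A_{p'}\subset\{v:v\cdot\one\ge\eta|v|/4\}$. So every $p'\in I$ is of type III. Now take $p'=p$. The second inequality with $\vep$ arbitrarily small, and the third with $\vep=\eta/10$, give the remaining claims of Theorem \ref{thm:phases}(c).
\end{proof}

\begin{LEM}\label{lem:II}
If $p$ is of type \emph{II}, then every $p'<p$ is of type \emph{I}.
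\end{LEM}

\begin{proof}
Let $\alpha=1-p'/p$ and $v=e_2-(1-\alpha/4)e_1$. Then $v\cdot\one=\alpha/4>0$, so $v\in\inte K_p$. Fix a finite $s>\zeta_p(v)$, and apply Lemma \ref{lem:sprinkle} with
\[
y=[nv],\qquad t=sn,\qquad m=n,\qquad k=\floor{\alpha n/2}.
\]
The right-hand side tends to $1$, by Theorem \ref{thm:shape}(b), \eqref{cost} and the law of large numbers. The event $\{\tau_y<m\}$ is empty because $y^{[2]}=n$. Using \eqref{cost} again,
\[
\P_{p'}\big(T_{y-ke_1}\le2(s+1)n\big)\to1.
\]
So $K_{p'}$ contains $v-\frac\alpha2e_1$. Its inner product with $\one$ is $-\alpha/4<0$, and therefore $p'$ is of type I.
\end{proof}

\subsection{Proof of Theorem \ref{thm:phases}}

\begin{proof}[Proof of Theorem \ref{thm:phases}, except for \eqref{speed}]
The value $0$ is of type I and the value $1$ is of type III. These two types form disjoint open subsets of the connected set $[0,1]$, so some $p_0$ is of type II. By Lemma \ref{lem:II}, every $p<p_0$ is of type I. A value $p>p_0$ cannot be of type I, since $K_p\subset K_{p_0}$. It cannot be of type II, since Lemma \ref{lem:II} would then make $p_0$ of type I. So every $p>p_0$ is of type III.

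Lemmas \ref{lem:I} and \ref{lem:III} now show that $p_0=p_c$. They also give \eqref{tail} and part (c), while part (b) is the statement that $p_0$ is of type II. For $p<p_c$ the boundary $\partial K_p$ is empty, so Theorem \ref{thm:shape}(b) applies to every $v$. By \eqref{tail}, the sequence $n^{-1}T_{[nv]}$ is bounded in $L^r$ for every $r<\infty$, so it also converges in every such $L^r$.
\end{proof}

\begin{proof}[Proof of \eqref{speed}]
Let $g(p)=\zeta_p(-e_1)$. On $[0,p_c)$ this function is non-decreasing, with values in $[1,\infty)$. Let $p'<p<p_c$, $\alpha=1-p'/p$ and $\theta\in(0,1)$. Apply Lemma \ref{lem:sprinkle} with
\[
y=-ne_1,\qquad t=ng(p)/\theta,\qquad m=\floor{\theta ng(p')/2},\qquad k=\floor{\theta\alpha m}.
\]
For $x$ on the negative first axis, \eqref{cost} gives $\tau_x\le T_x\le2\tau_x$. By Theorem \ref{thm:shape}(b), the right-hand side in Lemma \ref{lem:sprinkle} tends to $1$, and $\P_{p'}(\tau_y<m)\le\P_{p'}(T_y<2m)\to0$. Hence
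\[
\P_{p'}\big(T_{-(n+k)e_1}\le2(t+k)\big)\to1.
\]
Apply Theorem \ref{thm:shape}(b) at $p'$ and then let $\theta\uparrow1$, to obtain
\[
g(p')\big(1+\tfrac12\alpha g(p')\big)\le2g(p)+\alpha g(p').
\]
Since $p-p'\le\alpha\le1$, this yields
\begin{equation}\label{doubling}
p-p'\le\frac{4g(p)}{g(p')^2}.
\end{equation}

Now fix $p_1<p_c$, and partition $[p_1,p_c)$ into the intervals (possibly empty)
\[
I_j=\{p\in[p_1,p_c):2^j\le g(p)/g(p_1)<2^{j+1}\},\qquad j\ge0.
\]
By \eqref{doubling}, $I_j$ has length at most $8\cdot2^{-j}/g(p_1)$. Summing over $j$ gives $p_c-p_1\le16/g(p_1)$. Finally $\zeta_{p_1}(v)\le g(p_1)|v|$, by subadditivity, symmetry and the fact that $\zeta_{p_1}(e_i)=1$.
\end{proof}

\subsection{Consequences}\label{sec:consequences}

The \emph{orthant model} is obtained from the half-orthant model by deleting the positive arrows at all full sites. Its forward cluster of the origin is therefore contained in $\Co$. Let $\mathcal K_\eta=\{v:v\cdot\one\ge\eta|v|\}$. Beekenkamp \cite{Beek} defines $p_c'(d)$ (written $\tilde p_c$ there) as the infimum of those $p$ for which there is an $\eta>0$ such that, almost surely, this cluster lies in $\mathcal K_\eta-n\one$ for some $n$.

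\begin{proof}[Proof of Corollary \ref{cor:sharp}]
The inequality $p_c\le p_c'$ is noted in \cite{Beek}. Let $p>p_c$. By \eqref{pinned}, almost surely all but finitely many points of $\Co$ lie in the convex cone $\mathcal K_{\eta/4}$. This cone contains $\one$ in its interior, so $\Co\subset\mathcal K_{\eta/4}-n\one$ for some $n$. Thus $p\ge p_c'$, and hence $p_c'=p_c$. The second assertion follows because \cite[Corollary 1]{Beek} establishes the conclusions of \cite[Theorem 1]{Shape} for all $p>p_c'$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} N.~Beaton and M.~Holmes. Chemical distance for the half-orthant model. Manuscript dated 17 February 2026, available from the second author's web page.

\bibitem{BHH} N.~Beaton, M.~Holmes and X.~Huang. Chemical distance for the half-orthant model. arXiv:2401.03647, 2024.

\bibitem{Beek} T.~Beekenkamp. Sharpness of the phase transition for the orthant model. arXiv:2101.11308, 2021.

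\bibitem{BK} J.~van den Berg and H.~Kesten. Inequalities with applications to percolation and reliability. \emph{J. Appl. Probab.} 22:556--569, 1985.

\bibitem{Dur80} R.~Durrett. On the growth of one dimensional contact processes. \emph{Ann. Probab.} 8:890--907, 1980.

\bibitem{Dur84} R.~Durrett. Oriented percolation in two dimensions. \emph{Ann. Probab.} 12:999--1040, 1984.

\bibitem{GM} O.~Garet and R.~Marchand. Percolation and first-passage percolation on oriented graphs. arXiv:1807.05736, 2018.

\bibitem{DRE} M.~Holmes and T.~S.~Salisbury. Degenerate random environments. \emph{Random Structures Algorithms} 45:111--137, 2014.

\bibitem{Phase} M.~Holmes and T.~S.~Salisbury. Phase transitions for degenerate random environments. arXiv:1911.03037, 2019.

\bibitem{Shape} M.~Holmes and T.~S.~Salisbury. A shape theorem for the orthant model. arXiv:1911.02615, 2019.

\bibitem{Terr} M.~Holmes and T.~S.~Salisbury. Percolation of terraces, and enhancements for the orthant model. arXiv:2208.13115, 2022.

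\bibitem{Kes} H.~Kesten. Aspects of first passage percolation. In \emph{\'Ecole d'\'et\'e de probabilit\'es de Saint-Flour XIV}, Lecture Notes in Math. 1180, pages 125--264. Springer, 1986.

\end{thebibliography}

\end{document}
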